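\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lp}{\underline{P}}
\newcommand{\up}{\overline{P}}
\newcommand{\lE}{\underline{E}}
\newcommand{\uE}{\overline{E}}
\newcommand{\lQ}{\underline{Q}}
\newcommand{\uQ}{\overline{Q}}
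\newcommand{\ind}[1]{\mathbb{I}_{#1}}

\title{Independent Natural Extension for Arbitrary Families:\\ Unbounded Gambles, Sharp Factorisation and Sigma Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{DB17,DB19} proved that two Williams-coherent models for bounded gambles always have an independent natural extension. We prove this for any family of models, finite or infinite, and for unbounded gambles, although the two-variable operation turns out not to be associative. We strengthen his factorisation theorem to an estimate with an optimal error term, and deduce that his measurability condition is necessary. We also settle his question about continuity. On standard Borel spaces, any family of continuous models has a smallest continuous independent product, which factorises and reduces to the sigma additive product measure in the precise case. With Lebesgue measurable events, two continuous models may have no continuous independent product at all.
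\end{abstract}

\section{Introduction}

Epistemic independence asks that learning about some variables should leave a subject's beliefs about the others unchanged. The requirement makes sense for imprecise models, and the basic problem is to find the least committal joint model that satisfies it and has given marginals: the independent natural extension. For finitely many variables with finitely many values, this model exists and is associative, factorising and externally additive \citep{CMZ11,CM12}.

Infinite spaces are harder. \citet{V00} treated lower probabilities, and \citet{MZ15} showed that existence can fail for lower previsions under Walley's notion of coherence. \citet{DB17,DB19} restored existence by using the coherence notion of \citet{W07}. He also proved external additivity and, under a measurability condition, factorisation. His theorems, which to our knowledge are the strongest available, concern two variables and bounded gambles. \citet{DB17} asks whether they extend to finitely many variables and to unbounded functions. He also suggests that Lebesgue measurable conditioning events, together with a continuity assessment, should yield an independent natural extension that covers sigma additive product measures.

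We answer these three questions. Theorems~\ref{th:sets} and~\ref{th:lp} give existence for an index set of any cardinality and for arbitrary real-valued gambles. Theorem~\ref{th:fact} bounds the failure of factorisation without any measurability assumption, and Theorem~\ref{th:sharp} shows that the bound is attained. The question about continuity takes the most work, and its answer depends on the sigma field. For Borel events, the desired extension exists for all continuous local models, including those that no probability measure dominates (Theorems~\ref{th:cont} and~\ref{th:contprop}). For Lebesgue measurable events, it exists for lower envelopes of probability measures, but not for all continuous models (Theorem~\ref{th:counter}). Proofs are in the appendix.

\section{Preliminaries and Notation}

Fix a non-empty index set $N$ and non-empty sets $\X_i$, $i\in N$. For $I\subseteq N$, let $\X_I:=\prod_{i\in I}\X_i$, with $\X_\emptyset$ a singleton. Sets and functions on $\X_I$ are identified with their cylindrical extensions to $\X_N$. The words \emph{event} and \emph{gamble} can be read in three ways.
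\begin{itemize}
\item In the \emph{bounded setting}, which is De Bock's, all subsets are events and the gambles are the bounded real functions.
\item In the \emph{unbounded setting}, all subsets are events and all real functions are gambles.
\item In the \emph{measurable setting}, each $\X_i$ carries a sigma field, the events in $\X_I$ are the members of the product sigma field, and the gambles are the bounded measurable functions.
\end{itemize}
Statements hold in all three settings unless we say otherwise. We write $\G(\X)$ for the gambles on $\X$, $\G_{\geq0}(\X)$ for the non-negative ones, and $\G_{>0}(\X):=\G_{\geq0}(\X)\setminus\{0\}$. The indicator of $A$ is $\ind{A}$. For $\A\subseteq\G(\X)$, the set $\E(\A)$ consists of all non-empty finite sums of positive multiples of elements of $\A\cup\G_{>0}(\X)$.

A \emph{mass function} is a probability mass function with finite support, and a \emph{probability measure} is always sigma additive. If $\nu$ is either of these, $\nu(f)$ is the expectation of $f$. If $\nu$ lives on $\X_I$ and $F$ depends on further variables, then $\nu F$ is the gamble in those variables obtained by integrating out $x_I$.

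\section{Modelling Uncertainty}\label{sec:model}

We take our definitions from \citet{DB17}, and use them in all three settings. For background on unbounded gambles, see \citet{TC14}.

\begin{definition}
A set of desirable gambles $\D\subseteq\G(\X)$ is \emph{coherent} if $\E(\D)=\D$ and $0\notin\D$.
\end{definition}

Let $\C(\X)$ be the set of pairs $(f,A)$ of a gamble and a non-empty event. A coherent $\D$ determines the extended real numbers
\[
\lp_\D(f\vert A):=\sup\{a\in\R\colon (f-a)\ind{A}\in\D\},\qquad (f,A)\in\C(\X).
\]

\begin{definition}
A conditional lower prevision $\lp$ on $\C\subseteq\C(\X)$ is \emph{coherent} if it is the restriction of $\lp_\D$ to $\C$ for some coherent $\D$.
\end{definition}

Every such $\D$ includes
\[
\E(\lp):=\E\big(\{(f-a)\ind{A}\colon (f,A)\in\C,\ a<\lp(f\vert A)\}\big).
\]
Hence $\E(\lp)$ is coherent, and $\lp\leq\lp_{\E(\lp)}\leq\lp_\D=\lp$ on $\C$. So $\E(\lp)$ is the smallest coherent set that induces $\lp$.

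We abbreviate $\lp(f\vert\X)$ to $\lp(f)$ and put $\up(f):=-\lp(-f)$. For $\lp=\lp_\D$, this unconditional functional is monotone and positively homogeneous, and it commutes with adding constants. It satisfies $\lp(0)=0$, $\lp\leq\up$, and $\lp(f+g)\geq\lp(f)+\lp(g)$ if neither term is $-\infty$. Moreover, $\{\lp>0\}\subseteq\D\subseteq\{\lp\geq0\}$. When gambles are bounded, the Hahn--Banach and Banach--Alaoglu theorems show that $\lp$ is the pointwise minimum of its \emph{credal set}, the convex and weak$^*$ compact set of linear functionals that dominate it; see \citet[Chapter~3]{W91}. These functionals are positive and normalised.

A credal set may contain no probability measure. Nevertheless, any finite part of a coherent set can be accounted for by a mass function.

\begin{proposition}\label{pr:finite}
Let $\D\subseteq\G(\X)$ be coherent, let $\A\subseteq\D$ and $S\subseteq\X$ be finite, and let $h\in\G(\X)\setminus\D$. Then there is a mass function $p$ whose support includes $S$, such that $p(h)\leq0$ and $p(f)>0$ for all $f\in\A$.
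\end{proposition}

The choice $h=0$ is always allowed. This is a theorem of the alternative, which extends Lemma~2 of \citet{CM12} beyond finite spaces.

\section{Epistemic Independence}

Like \citet{DB17}, we leave the choice of conditioning events open. With more than two variables, two closure conditions are needed.

\begin{definition}
Let $\B$ be a set of events in $\X_N$ that contains $\emptyset$ and $\X_N$, and let $\B_I$ consist of its non-empty members that depend on $x_I$ only. We call $\B$ a \emph{conditioning system} if
\begin{itemize}
\item[B1:] the section $B^{x}:=\{z\in\X_{N\setminus I}\colon(x,z)\in B\}$ is in $\B$ for all $B\in\B$, $I\subseteq N$ and $x\in\X_I$;
\item[B2:] $B\cap B'\in\B$ whenever $B\in\B_I$, $B'\in\B_O$ and $I\cap O=\emptyset$.
\end{itemize}
\end{definition}

Taking all events gives \emph{event-independence}. Taking $\emptyset$ and the events $\{x\}\times\X_{N\setminus I}$ with $x\in\X_I$ gives \emph{atom-independence}. In \citet{DB17}, these are called subset- and value-independence. One can also choose an arbitrary set of events in each $\X_i$, and take the rectangles with finitely many sides from these sets and all other sides trivial. For $N=\{1,2\}$, these \emph{rectangle systems} turn the definitions below into De Bock's. From now on, a conditioning system is fixed.

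\begin{definition}
A coherent $\D\subseteq\G(\X_N)$ is \emph{epistemically independent} if $\ind{B}F\in\D\Leftrightarrow F\in\D$ for all disjoint $I,O\subseteq N$, all $B\in\B_I$ and all $F\in\G(\X_O)$.
\end{definition}

\begin{definition}
A domain $\C\subseteq\C(\X_N)$ is \emph{independent} if $(F,A)\in\C\Leftrightarrow(F,A\cap B)\in\C$ for all disjoint non-empty $I,O\subseteq N$, all $B\in\B_I$ and all $(F,A)\in\C(\X_O)$. A coherent $\lp$ on such a domain is \emph{epistemically independent} if $\lp(F\vert A\cap B)=\lp(F\vert A)$ whenever these pairs are in $\C$.
\end{definition}

Thus every group of variables must be irrelevant to every disjoint group, and both groups may be infinite.

\section{The Independent Natural Extension}\label{sec:ine}

Let $\D_i\subseteq\G(\X_i)$ be coherent for each $i\in N$. An \emph{independent product} of these sets is an epistemically independent coherent $\D\subseteq\G(\X_N)$ such that $\D\cap\G(\X_i)=\D_i$ for all $i$. The smallest one, if there is one, is their \emph{independent natural extension}. For $O\subseteq N$, define
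\begin{equation}\label{eq:DO}
\D_O:=\E\big(\{\ind{B}f\colon i\in O,\ f\in\D_i,\ B\in\B_{O\setminus\{i\}}\}\big)\subseteq\G(\X_O).
\end{equation}
In particular, $\D_{\{i\}}=\D_i$ and $\D_\emptyset=\R_{>0}$.

\begin{theorem}\label{th:sets}
The independent natural extension of $(\D_i)_{i\in N}$ exists and equals $\D_N$. Moreover, $\D_N\cap\G(\X_O)=\D_O$ for all $O\subseteq N$.
\end{theorem}

The idea of testing coherence against a product of mass functions is due to \citet{CM12}. \citet{DB17} applied it after replacing gambles by their suprema over the cells of finite partitions of $\X_1$ and $\X_2$. That step is unavailable for unbounded gambles, and for conditioning events that are not rectangles. Proposition~\ref{pr:finite} makes it unnecessary.

Now let $\lp_i$ be a coherent conditional lower prevision on $\C_i\subseteq\C(\X_i)$ for each $i$, and let $\C$ be an independent domain that includes every $\C_i$. An independent product is then an epistemically independent coherent conditional lower prevision on $\C$ that extends every $\lp_i$. We put $\D_i:=\E(\lp_i)$ and $\lE_O:=\lp_{\D_O}$. So $\lE_i:=\lE_{\{i\}}$ is the natural extension of $\lp_i$.

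\begin{theorem}\label{th:lp}
The restriction of $\lE_N$ to $\C$ is the pointwise smallest independent product of $(\lp_i)_{i\in N}$. Moreover, $\lE_N$ coincides with $\lE_O$ on $\C(\X_O)$ for all $O\subseteq N$.
\end{theorem}

For two variables, we also write $\D_1\otimes\D_2$ and $\lp_1\otimes\lp_2$ for $\D_N$ and $\lE_N$.

\section{Conditioning Events and Associativity}\label{sec:assoc}

On finite spaces, the extension can be built two factors at a time \citep[Theorem~20]{CM12}. This remains true for rectangle systems and for atom-independence.

\begin{proposition}\label{pr:assoc}
Let $\{I,O\}$ be a partition of $N$, and suppose that every non-empty $B\in\B$ has the form $B'\cap B''$ with $B'\in\B_I$ and $B''\in\B_O$. Then $\D_N=\D_I\otimes\D_O$, where the right-hand side is formed with the conditioning events $\B_I$ and $\B_O$.
\end{proposition}

It is false for event-independence, the notion that De Bock recommends.

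\begin{proposition}\label{pr:nonassoc}
In the bounded setting, under event-independence, there are linear previsions $P_1,P_2$ on $\mathbb{N}$ and $P_3$ on $\{-1,1\}$, and a gamble $F$ with $\lvert F\rvert\leq1$, such that
\[
\big((P_1\otimes P_2)\otimes P_3\big)(F)=\lE_{\{1,2,3\}}(F)=0
\quad\text{and}\quad
\big(P_1\otimes(P_2\otimes P_3)\big)(F)=-1.
\]
\end{proposition}

So iterating the two-variable construction need not produce an independent product, even for three precise models.

\section{Factorisation and External Additivity}\label{sec:fact}

For a gamble $u$, let $\lVert u\rVert_r:=\uE_N(\lvert u\rvert^r)^{1/r}$ for $1\leq r<\infty$, and $\lVert u\rVert_\infty:=\sup\lvert u\rvert$. Let $\mathcal{S}_I$ be the set of finite sums $\sum_kc_k\ind{B_k}$ with $c_k\geq0$ and $B_k\in\B_I$. For $g\in\G_{\geq0}(\X_I)$, put
\[
d_r(g):=\inf\{\lVert g-s\rVert_r\colon s\in\mathcal{S}_I\}.
\]
De Bock calls a bounded $g$ \emph{$\B_I$-measurable} if $d_\infty(g)=0$. The condition $d_1(g)=0$ is weaker, since it disregards errors on events of small upper probability.

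\begin{theorem}\label{th:fact}
Let $j\in N$, $I\subseteq N\setminus\{j\}$, $f\in\G(\X_I)$, $g\in\G_{\geq0}(\X_I)$ and $h\in\G(\X_j)$. Suppose that $\lVert g\rVert_r$ and $\lVert h\rVert_{r'}$ are finite, where $r,r'\in[1,\infty]$ and $1/r+1/r'=1$. Then $c:=\lE_j(h)$ is finite and
\begin{equation}\label{eq:fact}
\lE_I(f+cg)-d_r(g)\,\lVert h-c\rVert_{r'}\ \leq\ \lE_N(f+gh)\ \leq\ \lE_I(f+cg).
\end{equation}
\end{theorem}

De Bock's factorisation theorem is the case of two variables, bounded gambles and $d_\infty(g)=0$.

\begin{corollary}[Factorisation]\label{co:fact}
Under event-independence, $\lE_N(f+gh)=\lE_I(f+g\lE_j(h))$ whenever $\lVert g\rVert_t$ and $\lVert h\rVert_{t'}$ are finite for some $t,t'\in[1,\infty]$ with $1/t+1/t'<1$.
\end{corollary}

\begin{corollary}[External additivity]\label{co:add}
If $J\subseteq N$ is finite, and $f_i\in\G(\X_i)$ satisfies $\lVert f_i\rVert_1<\infty$ for all $i\in J$, then $\lE_N(\sum_{i\in J}f_i)=\sum_{i\in J}\lE_i(f_i)$.
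\end{corollary}

Despite Proposition~\ref{pr:nonassoc}, event-independence also gives factorisation between groups of variables.

\begin{proposition}\label{pr:block}
In the bounded setting, under event-independence, $\lE_N(f+gh)=\lE_I(f+g\lE_O(h))$ for all disjoint $I,O\subseteq N$, $f\in\G(\X_I)$, $g\in\G_{\geq0}(\X_I)$ and $h\in\G(\X_O)$.
\end{proposition}

We turn to optimality. The lower bound in Equation~\eqref{eq:fact}, with $r=1$, is attained for every first local model, every set of conditioning events for the first variable, and every $g$.

\begin{theorem}\label{th:sharp}
In the bounded setting, let $N=\{1,2\}$, let $h\in\G(\X_2)$ have range $\{-1,1\}$, and let $\lp_2$ be the single assessment $\lp_2(h)=0$. Suppose that either
\begin{itemize}
\item[(i)] both level sets of $h$ are infinite, and every event in $\B_{\{2\}}\setminus\{\X_2\}$ is finite; or
\item[(ii)] $\lp_1$ is vacuous, meaning that $\E(\lp_1)=\G_{>0}(\X_1)$.
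\end{itemize}
Then $(\lp_1\otimes\lp_2)(gh)=-d_1(g)$ for all $g\in\G_{\geq0}(\X_1)$.
\end{theorem}

In case (ii), $\uE_1$ is the supremum, so $d_1=d_\infty$. Together with Theorem~\ref{th:fact}, this gives the converse of De Bock's theorem.

\begin{corollary}
In the bounded setting, let $N=\{1,2\}$, $\lvert\X_2\rvert\geq2$ and $g\in\G_{\geq0}(\X_1)$. Then $(\lp_1\otimes\lp_2)(gh)=\lE_1(g\lE_2(h))$ for all coherent $\lp_1,\lp_2$ and all $h\in\G(\X_2)$ if and only if $g$ is $\B_{\{1\}}$-measurable.
\end{corollary}

The threshold $1$ for the exponents in Corollary~\ref{co:fact} cannot be raised either.

\begin{example}
In the unbounded setting, let $\X_1=\X_2=(0,1)$, and let both local models be the Lebesgue integral on the integrable functions. Fix conjugate exponents $r,r'\in(1,\infty)$, and let $g(x_1):=x_1^{-1/r}$ and $h(x_2):=-x_2^{-1/r'}$. Then $\lVert g\rVert_t$ and $\lVert h\rVert_{t'}$ are finite for all $t<r$ and $t'<r'$. Each member of $\D_i$ dominates an integrable function. Hence each member of $\D_1\otimes\D_2$ dominates $-u(x_1)-v(x_2)$ for some integrable $u,v\geq0$. No gamble $gh-a$ does so, because $gh$ equals $-1/x_1$ on the diagonal. Therefore $(\lp_1\otimes\lp_2)(gh)=-\infty$, whereas $\lE_1(g\lE_2(h))=-rr'$.
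\end{example}

\section{Continuity and Sigma Additivity}\label{sec:cont}

In this section we use the measurable setting and event-independence.

The model $\lE_N$ does not reproduce product measures. Take a sequence of fair coins, and let $A$ be the event that the frequency of heads tends to $1/2$. If $\ind{A}-a\in\D_N$, then it dominates a finite sum of generators $\ind{B}f$ from Equation~\eqref{eq:DO}. Averaging over the finitely many coins that supply the gambles $f$ makes this sum non-negative and leaves $\ind{A}$ unchanged. So $a\leq0$, and $\lE_N(\ind{A})=0$. We therefore add an assessment.

\begin{definition}
A coherent set of desirable gambles, or a coherent conditional lower prevision on all of $\C(\X)$, is \emph{continuous} if its unconditional lower prevision satisfies $\lp(f_n)\to\lp(f)$ whenever the gambles $f_n$ decrease pointwise to a gamble $f$.
\end{definition}

For linear previsions, this is sigma additivity. It holds for every lower envelope of probability measures, but also for other models. For example, the essential infimum modulo meagre sets is continuous on the Borel gambles on $[0,1]$. No probability measure dominates it, since each is concentrated on a meagre set; compare \citet[Example~3.6]{DKN18}. A continuous joint model therefore cannot in general be obtained as an envelope of product measures.

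Given the local sets $\D_i$ and $O\subseteq N$, let $\K_O$ be the smallest convex cone in $\G(\X_O)$ such that
\begin{itemize}
\item[K1:] $\K_O$ includes $\G_{\geq0}(\X_O)$ and $\D_i$ for all $i\in O$;
\item[K2:] if $J\subseteq O$, $F\in\K_O\cap\G(\X_J)$ and $w\in\G_{\geq0}(\X_{O\setminus J})$, then $wF\in\K_O$;
\item[K3:] if a sequence in $\K_O$ decreases pointwise to a gamble $F$, then $F\in\K_O$.
\end{itemize}
Let $\lQ_O(F):=\sup\{a\in\R\colon F-a\in\K_O\}$.

\begin{theorem}\label{th:cont}
Let a continuous local model be given for each $i\in N$. Suppose, for each $i$, that $\X_i$ is a standard Borel space or that the unconditional local lower prevision is a lower envelope of probability measures.
\begin{itemize}
\item[(i)] If the local models are sets of desirable gambles $\D_i$, they have a smallest continuous independent product.
\item[(ii)] If they are conditional lower previsions $\lp_i$ on $\C(\X_i)$, they have a pointwise smallest continuous independent product on $\C(\X_N)$.
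\end{itemize}
In both cases, the unconditional lower prevision of this product is $\lQ_N$, where $\D_i:=\E(\lp_i)$ in case (ii).
\end{theorem}

\begin{theorem}\label{th:contprop}
Under the assumptions of Theorem~\ref{th:cont}, and with $\lp_i=\lp_{\D_i}$, the following hold.
\begin{itemize}
\item[(i)] $\lQ_N$ coincides with $\lQ_O$ on $\G(\X_O)$ for all $O\subseteq N$.
\item[(ii)] $\lQ_N(f+gh)=\lQ_I(f+g\lp_j(h))$ for all $j\in N$, $I\subseteq N\setminus\{j\}$, $f\in\G(\X_I)$, $g\in\G_{\geq0}(\X_I)$ and $h\in\G(\X_j)$.
\item[(iii)] If each $\lp_i(\cdot)$ is the expectation of a probability measure $\mu_i$, then $\lQ_N$ is the expectation of $\bigotimes_{i\in N}\mu_i$ on all of $\G(\X_N)$.
\end{itemize}
\end{theorem}

For lower envelopes of probability measures, the sigma fields are arbitrary, so these theorems confirm De Bock's suggestion for Lebesgue measurable events. For general continuous models, the standard Borel assumption cannot be dropped.

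\begin{theorem}\label{th:counter}
Let $\X_1=\X_2=\R$, with the Lebesgue sigma field. There are continuous local models, of either type, that have no continuous independent product.
\end{theorem}

The proof adapts the well-ordering argument of \citet{S20} against interchanging iterated integrals. It uses no axioms beyond ZFC.

\section{Conclusions and Future Work}

Under Williams-coherence, the existence of the independent natural extension depends neither on the number of variables nor on boundedness. Factorisation is governed by the distance from the non-negative factor to the cone spanned by the conditioning events. Continuity can be added on standard Borel spaces, and product measures are then recovered.

Several questions remain. We imposed continuity on the unconditional lower prevision only, and we do not know whether Theorem~\ref{th:cont} survives if it is imposed conditionally on every event. We also have not determined whether the continuous extension is associative, or extended it to unbounded gambles. Finally, the algorithms for credal networks envisaged by \citet{DB17} are not addressed here. Proposition~\ref{pr:nonassoc} shows that, under event-independence, they cannot take associativity for granted.

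\appendix

\section{Proofs and Additional Material}

\subsection{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Proposition~\ref{pr:finite}]
Let $f_1,\dots,f_m$ list the elements of $\A\cup\{1\}$, together with $-h$ if $h\neq0$. There is no non-zero $\lambda\in\R_{\geq0}^m$ with $\sum_k\lambda_kf_k\leq0$. Indeed, if $-h$ does not occur with a positive coefficient, such a relation gives a non-positive member of $\D$, and so $0\in\D$. If it does, then the non-zero gamble $h$ dominates a member of $\D\cup\{0\}$, and so $h\in\D$.

It follows that the convex hull of $\{(f_1(x),\dots,f_m(x))\colon x\in\X\}$ meets $\R_{>0}^m$, since a hyperplane separating these two convex sets would provide such a $\lambda$. Hence some mass function gives every $f_k$ a positive expectation. These strict inequalities persist when a sufficiently small mass is moved to each point of $S$.
\end{proof}

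\subsection{Proofs and Additional Material for Section~\ref{sec:ine}}

\begin{lemma}\label{le:average}
Let $I,O\subseteq N$ be disjoint and let $F\in\D_{I\cup O}$. Then $pF\in\D_O$ for some mass function $p$ on $\X_I$. If $I=\{j\}$ and $h\in\G(\X_j)\setminus\D_j$, we can also arrange that $p(h)\leq0$.
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{eq:rep}
F=u+\sum_{k=1}^m\ind{B_k}f_k,\qquad u\geq0,\quad i_k\in I\cup O,\quad f_k\in\D_{i_k},\quad B_k\in\B_{(I\cup O)\setminus\{i_k\}},
\end{equation}
where $m\geq1$ or $u\neq0$. Choose a finite $S\subseteq\X_{I\cup O}$ that meets every $B_k$, and that meets $\{u>0\}$ if $u\neq0$. Let $J$ be a finite subset of $I$ that contains every $i_k\in I$.

For $i\in J$, Proposition~\ref{pr:finite} gives a mass function $p_i$ on $\X_i$ whose support includes the projection of $S$, with $p_i(f_k)>0$ whenever $i_k=i$. For the last claim, take $J=\{j\}$ and also require $p_j(h)\leq0$. Let $q$ be uniform on the projection of $S$ to $\X_{I\setminus J}$, and let $p$ be the product of $q$ and the $p_i$. Its support is finite and includes the projection of $S$ to $\X_I$.

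We apply $p$ to each term of Equation~\eqref{eq:rep}. If $u\neq0$, then $pu\in\G_{>0}(\X_O)$. If $i_k\in I$, then $B_k$ does not depend on $x_{i_k}$, so
\[
p(\ind{B_k}f_k)=p_{i_k}(f_k)\,p\ind{B_k}\in\G_{>0}(\X_O).
\]
If $i_k\in O$, then $p(\ind{B_k}f_k)=\sum_xp(x)\ind{B_k^x}f_k$. By B1, each section $B_k^x$ is empty or in $\B_{O\setminus\{i_k\}}$, and at least one section with $p(x)>0$ is non-empty. So this term is in $\D_O$ as well, and therefore $pF\in\D_O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
Lemma~\ref{le:average} with $I=N$ and $O=\emptyset$ shows that $0\notin\D_N$. So $\D_N$ is coherent, and so is every $\D_O\subseteq\D_N$. We claim that
\begin{equation}\label{eq:key}
\ind{B}F\in\D_N\ \Leftrightarrow\ F\in\D_O\qquad\text{for all $O\subseteq N$, $F\in\G(\X_O)$ and $B\in\B_{N\setminus O}$.}
\end{equation}
By B2, multiplication by $\ind{B}$ maps the generators of $\D_O$ to generators of $\D_N$. It also maps $\G_{>0}(\X_O)$ into $\G_{>0}(\X_N)$. This proves the implication from right to left. Conversely, if $\ind{B}F\in\D_N$, then Lemma~\ref{le:average} gives a mass function $p$ on $\X_{N\setminus O}$ with $p(\ind{B})F\in\D_O$. As $0\notin\D_O$, the number $p(\ind{B})$ is positive, and so $F\in\D_O$.

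Equation~\eqref{eq:key}, including its instance $B=\X_N$, gives the marginals and epistemic independence. Every independent product contains the generators of $\D_N$, and hence includes $\D_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp}]
Applying Equation~\eqref{eq:key} to the gambles $(F-a)\ind{A}$ gives $\lE_N(F\vert A\cap B)=\lE_O(F\vert A)$ for $(F,A)\in\C(\X_O)$ and $B\in\B_{N\setminus O}$. This proves the second claim, and shows that the restriction of $\lE_N$ to $\C$ is an independent product.

Let $\lp$ be any independent product and let $B\in\B_{N\setminus\{i\}}$. If $(f,A)\in\C_i$ and $a<\lp_i(f\vert A)=\lp(f\vert A\cap B)$, then $\ind{B}(f-a)\ind{A}\in\E(\lp)$. Also, $\ind{B}u\in\E(\lp)$ for $u\in\G_{>0}(\X_i)$. Taking positive combinations shows that $\E(\lp)$ contains all generators of $\D_N$. Hence $\lE_N\leq\lp_{\E(\lp)}=\lp$ on $\C$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:assoc}}

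\begin{proof}[Proof of Proposition~\ref{pr:assoc}]
Equation~\eqref{eq:key} gives $\D_I\otimes\D_O\subseteq\D_N$. Conversely, consider a generator $\ind{B}f$ of $\D_N$, with $f\in\D_i$ and, say, $i\in I$. Write $B=B'\cap B''$ as in the statement. Since $B'$ is a section of $B$, it does not depend on $x_i$. So $\ind{B'}f\in\D_I$, and $\ind{B}f=\ind{B''}\ind{B'}f\in\D_I\otimes\D_O$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nonassoc}]
We use the classical fact that iterated ultrafilter limits need not commute. Let $U$ be the limit along a free ultrafilter on $\mathbb{N}$. Let $P_1=P_2=U$, let $P_3$ be uniform, and let
\[
F:=\ind{\{x_1>x_2\}}x_3-\ind{\{x_1<x_2\}}x_3.
\]
For $\epsilon>0$, both $\epsilon+x_3$ and $\epsilon-x_3$ are in $\E(P_3)$. Hence $\epsilon+F$ and $\epsilon-F$ belong to $\E(P_1\otimes P_2)\otimes\E(P_3)$ and to $\D_{\{1,2,3\}}$. The first two lower previsions of $F$ are therefore zero.

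For the third, define linear previsions by
\begin{align*}
R(v)&:=\tfrac12U(v(\cdot,1))+\tfrac12U(v(\cdot,-1)),\\
P(G)&:=\tfrac12U_{x_1}\big(U_{x_2}G(x_1,x_2,1)\big)+\tfrac12U_{x_2}\big(U_{x_1}G(x_1,x_2,-1)\big),
\end{align*}
for $v\in\G(\X_{\{2,3\}})$ and $G\in\G(\X_{\{1,2,3\}})$. We have $R(v_2v_3)=P_2(v_2)P_3(v_3)$ for $v_i\in\G(\X_i)$. So $R$ is non-negative on $\E(P_2)\otimes\E(P_3)$, which includes $\E(P_2\otimes P_3)$. Similarly, $P(v_1v)=P_1(v_1)R(v)$, so $P$ is non-negative on $\E(P_1)\otimes\E(P_2\otimes P_3)$. It follows that $-1\leq(P_1\otimes(P_2\otimes P_3))(F)\leq P(F)=-1$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:fact}}

\begin{proof}[Proof of Theorem~\ref{th:fact}]
H\"older's inequality $\lVert uv\rVert_1\leq\lVert u\rVert_r\lVert v\rVert_{r'}$ holds whenever both factors are finite. For $r\in\{1,\infty\}$, it follows from monotonicity. Otherwise, apply $\uE_N$ to $\lvert uv\rvert\leq t^r\lvert u\rvert^r/r+t^{-r'}\lvert v\rvert^{r'}/r'$ and take the infimum over $t>0$. In particular, $\lVert g\rVert_1$, $\lVert h\rVert_1$ and $c$ are finite. Subtracting a bounded gamble preserves finiteness of these norms, since $\lvert u-v\rvert^r\leq2^r(\lvert u\rvert^r+\lvert v\rvert^r)$ for $r<\infty$.

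For the lower bound, we may assume that $\lE_I(f+cg)>-\infty$. Let $s\in\mathcal{S}_I$. For all $\epsilon>0$, we have $s(h-c+\epsilon)\in\D_N\cup\{0\}$. As $s$ is bounded, this gives $\lE_N(s(h-c))\geq0$. Now apply superadditivity to
\[
f+gh=(f+cg)+s(h-c)+(g-s)(h-c).
\]
With Theorem~\ref{th:lp}, we obtain $\lE_N(f+gh)\geq\lE_I(f+cg)-\lVert g-s\rVert_r\lVert h-c\rVert_{r'}$. It remains to optimise over $s$.

For the upper bound, let $f+gh-a\in\D_N$ and $\epsilon>0$. By Theorem~\ref{th:sets}, this gamble is in $\D_{I\cup\{j\}}$. Since $h-c-\epsilon\notin\D_j$, Lemma~\ref{le:average} gives a mass function $p$ on $\X_j$ with $p(h)\leq c+\epsilon$ and $f+p(h)g-a\in\D_I$. As $g\geq0$, we get $\lE_I(f+cg+\epsilon g)\geq a$, and hence $\lE_I(f+cg)\geq a-\epsilon\lVert g\rVert_1$. Let $\epsilon\to0$ and take the supremum over $a$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{co:fact} and~\ref{co:add}]
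For the first, we may take $t$ and $t'$ finite. Let $r':=t'$, so that $r<t$ and $g^r\leq1+g^t$. Choose $s_n\in\mathcal{S}_I$ within uniform distance $1/n$ of $\min\{g,n\}$. Then $\lvert g-s_n\rvert^r\leq2^r(n^{r-t}g^t+n^{-r})$, so $d_r(g)=0$ and Theorem~\ref{th:fact} applies. For the second, apply Theorem~\ref{th:fact} repeatedly with $g=1$ and $r=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:block}]
Let $c:=\lE_O(h)$. Since $d_\infty(g)=0$, the inequality $\geq$ follows as in Theorem~\ref{th:fact}, using Equation~\eqref{eq:key}. For the converse, choose $P$ in the credal set of $\lE_O$ with $P(h)=c$. If $f+gh-a\in\D_N$, write this gamble as in Equation~\eqref{eq:rep}, and apply $P$ for each fixed $x_I$.

A term with $i_k\in O$ becomes non-negative, because its sections lie in $\D_O\cup\{0\}$. A term with $i_k\in I$ becomes $w_kf_k$ with $w_k\in\G_{\geq0}(\X_{I\setminus\{i_k\}})$, and $\lE_I(w_kf_k)\geq0$ by Corollary~\ref{co:fact}. Superadditivity now gives $\lE_I(f+cg)\geq a$.
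\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The set $\D_2=\E(\{h+\epsilon\colon\epsilon>0\})$ does not contain $0$, and each of its members dominates $\lambda h$ for some $\lambda\geq0$. If $h-a\geq\lambda h$, then averaging over the two values of $h$ gives $a\leq0$. So $\lp_2$ is coherent and $\lE_2(h)=0$. Theorem~\ref{th:fact} with $f=0$ and $r=1$ gives $\lE_N(gh)\geq-d_1(g)$.

Conversely, let $gh-a\in\D_N$. By Equation~\eqref{eq:rep} and the above description of $\D_2$,
\[
gh-a\geq sh+\sum_{l=1}^n\ind{C_l}e_l
\]
for some $s\in\mathcal{S}_{\{1\}}$, $C_l\in\B_{\{2\}}$ and $e_l\in\D_1$. In case (i), choose points $y_\pm$ with $h(y_\pm)=\pm1$ that lie outside every finite $C_l$, and let $e$ be the sum of those $e_l$ for which $C_l=\X_2$. In case (ii), all $e_l$ are non-negative, and we take any $y_\pm$ with $h(y_\pm)=\pm1$ and $e:=0$.

In both cases $e\in\D_1\cup\{0\}$, and evaluation at $x_2=y_\pm$ gives $\pm(g-s)-a\geq e$. Hence $-\lvert g-s\rvert-a\geq e$, so $a\leq\lE_1(-\lvert g-s\rvert)\leq-d_1(g)$.
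\end{proof}

\subsection{Proofs and Additional Material for Section~\ref{sec:cont}}

Up to the proof of Theorem~\ref{th:counter}, the assumptions of Theorem~\ref{th:cont} are in force and $\lp_i=\lp_{\D_i}$.

The first lemma is a countable counterpart of Proposition~\ref{pr:finite}. It can also be derived, by refining the topology, from the representation theorem of \citet{D22} for functionals on bounded continuous functions; see also \citet{N22}. We give a direct proof.

\begin{lemma}\label{le:baire}
Let $i\in N$, let $\F\subseteq\D_i$ be countable, and let $h\in\G(\X_i)$ and $\eta>0$. There is a probability measure $\mu$ on $\X_i$ such that $\mu(h)<\lp_i(h)+\eta$ and $\mu(f)\geq0$ for all $f\in\F$.
\end{lemma}

\begin{proof}
This is immediate for a lower envelope of probability measures. So let $\X_i$ be standard Borel. By the Borel isomorphism theorem \citep[Theorem~15.6]{K95}, we may assume that it is a compact metric space with its Borel sets. The credal set $\M$ of $\lp_i$ is a compact Hausdorff space, and hence a Baire space.

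We first show that, if gambles $u_n$ decrease to $0$, then $P(u_n)\to0$ for a comeagre set of $P\in\M$. Fix $\epsilon>0$. The set
\[
V:=\{P\in\M\colon P(u_n)<\epsilon\text{ for some }n\}
\]
is an increasing union of relatively open convex sets, and it suffices to prove that it is dense. Suppose not. Separating a point of $\M$ from the closure of $V$ gives a gamble $g$ and $\delta>0$ such that $P(g)\geq\lp_i(g)+\delta$ for all $P\in V$. (If $V$ is empty, any $g$ and $\delta$ will do.) For $P\in\M\setminus V$, we have $P(u_n)\geq\epsilon$. So every $P\in\M$ satisfies $P(g+\delta u_n/\epsilon)\geq\lp_i(g)+\delta$. Hence $\lp_i(g+\delta u_n/\epsilon)\geq\lp_i(g)+\delta$ for all $n$, which contradicts continuity.

For $P\in\M$, the Riesz representation theorem gives a probability measure $\mu_P$ that agrees with $P$ on continuous functions. Consider the gambles $f$ such that $P(f)=\mu_P(f)$ for a comeagre set of $P$. They form a linear space that contains the continuous functions. By the previous paragraph and monotone convergence, this space is closed under bounded monotone limits of sequences. By the monotone class theorem, it contains every gamble.

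Since $\F\cup\{h\}$ is countable, the non-empty open set $\{P\in\M\colon P(h)<\lp_i(h)+\eta\}$ therefore contains a $P$ that agrees with $\mu_P$ on $\F\cup\{h\}$. Take $\mu:=\mu_P$.
\end{proof}

\begin{lemma}\label{le:integrate}
For every $F\in\K_N$, there are countable sets $\F_i\subseteq\D_i$, $i\in N$, with the following property. If $I\subseteq N$ and $\pi=\bigotimes_{i\in I}\mu_i$, where each $\mu_i$ is a probability measure that is non-negative on $\F_i$, then $\pi F\in\K_{N\setminus I}$.
\end{lemma}

\begin{proof}
The gambles $F$ for which such sets exist form a convex cone, as one sees by taking unions of the sets $\F_i$. It suffices to check K1--K3 for this cone.

For K1, non-negative gambles have non-negative integrals. For $f\in\D_i$, take $\F_i=\{f\}$; then $\pi f$ is $f$ if $i\notin I$, and a non-negative constant otherwise.

For K2, let $F\in\G(\X_J)$ have the property and let $w\in\G_{\geq0}(\X_{N\setminus J})$. Fubini's theorem gives $\pi(wF)=(\pi w)(\pi F)$. Here $\pi F\in\K_{N\setminus I}\cap\G(\X_{J\setminus I})$ and $\pi w\in\G_{\geq0}(\X_{N\setminus(I\cup J)})$, so the product is in $\K_{N\setminus I}$.

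For K3, let $F_n\downarrow F$, and take for each $i$ the union of the countable sets that belong to the $F_n$. Then $\pi F_n\in\K_{N\setminus I}$ and $\pi F_n\downarrow\pi F$.
\end{proof}

\begin{lemma}\label{le:K}
We have $\K_N\cap\G(\X_O)=\K_O$ for all $O\subseteq N$. Moreover, $\K_\emptyset=\R_{\geq0}$ and $\K_{\{i\}}=\{f\in\G(\X_i)\colon\lp_i(f)\geq0\}$.
\end{lemma}

\begin{proof}
The cone $\K_N\cap\G(\X_O)$ satisfies K1--K3 for $O$, so it includes $\K_O$. Conversely, let $F\in\K_N\cap\G(\X_O)$, and apply Lemma~\ref{le:integrate} with $I=N\setminus O$. Suitable measures $\mu_i$ exist by Lemma~\ref{le:baire}, so $F=\pi F\in\K_O$.

The cones $\R_{\geq0}$ and $\{\lp_i\geq0\}$ satisfy K1--K3 for $\emptyset$ and $\{i\}$ respectively, the latter by continuity. Finally, if $\lp_i(f)\geq0$, then $f+1/n\in\D_i$ for all $n$, so $f\in\K_{\{i\}}$.
\end{proof}

Consequently, $\lQ_N$ extends every $\lQ_O$ and every $\lp_i(\cdot)$, and it maps constants to themselves. It is monotone, and hence real-valued. It is also superadditive, positively homogeneous and $1$-Lipschitz for the supremum norm. By K3, it is continuous along decreasing sequences. We next realise it by an independent product, which must also respect conditioning events of upper probability zero.

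\begin{lemma}\label{le:star}
There is an independent product $\D^*$ of the sets $\D_i$ whose unconditional lower prevision is $\lQ_N$.
\end{lemma}

\begin{proof}
For $J\subseteq N$, let $\T_J:=\D_i$ if $J=\{i\}$, and $\T_J:=\{G\in\G(\X_J)\colon\lQ_N(G)>0\}$ if $J$ is not a singleton. By Lemma~\ref{le:K}, in both cases
\begin{equation}\label{eq:T}
\{G\in\G(\X_J)\colon\lQ_N(G)>0\}\subseteq\T_J\subseteq\K_N.
\end{equation}
For $O\subseteq N$, let $\D^*_O$ consist of the non-empty finite sums of gambles $wG$, with $J\subseteq O$, $G\in\T_J$ and $w\in\G_{>0}(\X_{O\setminus J})$. Then $\E(\D^*_O)=\D^*_O$, $\D^*_\emptyset=\R_{>0}$ and $\D^*_{\{i\}}=\D_i$. Put $\D^*:=\D^*_N$. Equation~\eqref{eq:T} and K2 give $\{\lQ_N>0\}\subseteq\D^*\subseteq\K_N$, so $\lp_{\D^*}(\cdot)=\lQ_N$. Also, $\ind{B}F\in\D^*$ whenever $F\in\D^*_O$ and $B\in\B_{N\setminus O}$.

We claim that, for every $F\in\D^*$ and $O\subseteq N$, some probability measure $\nu$ on $\X_I$, with $I:=N\setminus O$, satisfies $\nu F\in\D^*_O$. This claim finishes the proof. With $O=\emptyset$, it gives $0\notin\D^*$. It then gives Equation~\eqref{eq:key} for the sets $\D^*_O$, exactly as in the proof of Theorem~\ref{th:sets}.

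Write $F=\sum_{k=1}^mw_kG_k$, with $G_k\in\T_{J_k}$ and $w_k\in\G_{>0}(\X_{N\setminus J_k})$. Choose $\delta>0$ such that $G_k-\delta\in\K_N$ whenever $J_k$ is not a singleton. By Lemmas~\ref{le:baire} and~\ref{le:integrate}, there is a product measure $\pi=\bigotimes_{i\in I}\mu_i$ such that
\begin{itemize}
\item $\pi G_k-\delta\in\K_O$ whenever $J_k$ is not a singleton;
\item $\mu_i(G_k)\geq0$ whenever $J_k=\{i\}\subseteq I$.
\end{itemize}
Choose a finite $S\subseteq\X_N$ that meets every set $\{w_k>0\}$. Partition $I$ into finitely many blocks $L$, so that every $J_k\cap I$ is a union of blocks. For each block, choose a mass function $q_L$ on $\X_L$ whose support includes the projection of $S$. By Proposition~\ref{pr:finite}, we can arrange that $q_L(G_k)>0$ whenever $L=J_k$ is a singleton. For $0<t<1$, let
\[
\nu:=\bigotimes_L\Big((1-t)\bigotimes_{i\in L}\mu_i+t\,q_L\Big).
\]
The gambles $w_k$ and $G_k$ depend on disjoint sets of blocks, so $\nu(w_kG_k)=(\nu w_k)(\nu G_k)$. By the choice of $S$, we have $\nu w_k\in\G_{>0}(\X_{O\setminus J_k})$. It remains to check that $\nu G_k\in\T_{J_k\cap O}$ for small $t$.

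If $J_k=\{i\}\subseteq O$, then $\nu G_k=G_k$. If $J_k=\{i\}\subseteq I$, then $\nu G_k=(1-t)\mu_i(G_k)+t\,q_{\{i\}}(G_k)$ is a positive constant. Otherwise, $\lQ_N(\pi G_k)\geq\delta$. Since there are finitely many blocks, $\nu G_k\to\pi G_k$ uniformly as $t\to0$. So $\lQ_N(\nu G_k)>0$ for small $t$, and Equation~\eqref{eq:T} applies.
\end{proof}

The last lemma transfers the result to conditional lower previsions.

\begin{lemma}\label{le:witness}
Let $\lp$ be coherent on all of $\C(\X)$, and let $A_\epsilon(F):=\{F<0\}\cup\{F\geq\epsilon\}$. A gamble $F$ is in $\E(\lp)$ if and only if, for some $\epsilon>0$, the event $A_\epsilon(F)$ is non-empty and $\lp(F\vert A_\epsilon(F))>0$.
\end{lemma}

\begin{proof}
The condition is sufficient because $F\geq F\ind{A_\epsilon(F)}$. It holds for $F\in\G_{>0}(\X)$, with $\epsilon$ any positive value of $F$. Any other $F\in\E(\lp)$ dominates a non-empty sum $\sum_k\lambda_k(f_k-a_k)\ind{A_k}$, with $\lambda_k>0$ and $a_k<\lp(f_k\vert A_k)$. For small $\epsilon>0$,
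\[
G:=\sum_k\lambda_k(f_k-a_k-\epsilon/\lambda_k)\ind{A_k}\in\E(\lp).
\]
Let $H:=(F-\epsilon)\ind{A_\epsilon(F)}$. On $\bigcup_kA_k$, we have $H\geq F-\epsilon\geq G$. Elsewhere $F\geq0$, so $H\geq0=G$. Hence $H\in\E(\lp)$, which shows that $A_\epsilon(F)\neq\emptyset$ and $\lp(F\vert A_\epsilon(F))\geq\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
(i) A coherent $\D$ is continuous if and only if $f+\epsilon\in\D$ whenever $\epsilon>0$ and the gamble $f$ is the limit of a decreasing sequence in $\D$. This property is preserved by intersections. So are coherence, epistemic independence and having the marginals $\D_i$. By Lemma~\ref{le:star}, a continuous independent product exists. The intersection $\D^\sigma$ of all of them is therefore the smallest one, and $\lp_{\D^\sigma}(\cdot)\leq\lQ_N$.

For the reverse inequality, it suffices that the cone $\{F\colon\lp_{\D^\sigma}(F)\geq0\}$ satisfies K1--K3. K1 is clear, and K3 follows from continuity. For K2, let $F\in\G(\X_J)$ be in this cone. Independence gives $\ind{B}(F+\epsilon)\in\D^\sigma$ for all $\epsilon>0$ and $B\in\B_{N\setminus J}$. The cone is closed under uniform limits, so it contains $\ind{B}F$. Since every $w\in\G_{\geq0}(\X_{N\setminus J})$ is a uniform limit of elements of $\mathcal{S}_{N\setminus J}$, it also contains $wF$.

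(ii) Apply (i) to $\D_i=\E(\lp_i)$. Then $\lp_{\D^\sigma}$ is a continuous independent product of the $\lp_i$. Let $\lp$ be another one. Lemma~\ref{le:witness} shows that $\E(\lp)\cap\G(\X_i)=\E(\lp_i)$. For $F\in\G(\X_O)$ and $B\in\B_{N\setminus O}$, we have $A_\epsilon(\ind{B}F)=B\cap A_\epsilon(F)$. This event is non-empty exactly when $A_\epsilon(F)$ is, and then
\[
\lp(\ind{B}F\vert B\cap A_\epsilon(F))=\lp(F\vert B\cap A_\epsilon(F))=\lp(F\vert A_\epsilon(F)).
\]
By Lemma~\ref{le:witness} again, $\E(\lp)$ is epistemically independent. It is continuous because it induces $\lp$. Hence $\D^\sigma\subseteq\E(\lp)$, and $\lp_{\D^\sigma}\leq\lp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:contprop}]
Part (i) follows from Lemma~\ref{le:K}.

(ii) Let $c:=\lp_j(h)$. By Lemma~\ref{le:K} and K2, $g(h-c)\in\K_N$, which gives the inequality $\geq$. Conversely, let $f+gh-a\in\K_N$ and $\eta>0$. Lemmas~\ref{le:baire} and~\ref{le:integrate} give a probability measure $\mu_j$ with $\mu_j(h)<c+\eta$ and $f+\mu_j(h)g-a\in\K_{N\setminus\{j\}}$. Hence $a\leq\lQ_I(f+cg)+\eta\sup g$, and we let $\eta\to0$.

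(iii) Let $\pi:=\bigotimes_i\mu_i$ and $\uQ(F):=-\lQ_N(-F)$. By (ii) and induction, $\uQ(\ind{R})=\pi(R)$ for every measurable rectangle $R$ with finitely many non-trivial sides. If an event $A$ is covered by a sequence of such rectangles $R_n$, then subadditivity and continuity give $\uQ(\ind{A})\leq\sum_n\pi(R_n)$. The infimum of these sums is $\pi(A)$, by Carath\'eodory's construction. So $\uQ\leq\pi$ on indicators, hence on non-negative simple gambles, and hence, by adding constants and taking uniform limits, on all gambles. Applying this to $F$ and $-F$ gives $\pi(F)\leq\lQ_N(F)\leq\uQ(F)\leq\pi(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $\gamma$ be a non-atomic Borel probability measure concentrated on the middle-thirds Cantor set, with outer measure $\gamma^*$. Following a familiar device, let $T$ be a subset of the Cantor set of least cardinality such that $\gamma^*(T)>0$. Then $T$ is uncountable, and all its subsets are Lebesgue measurable. Well-order $T$ by $\preceq$ in the order type of its cardinal. Each set $\{x\in T\colon x\preceq y\}$ has smaller cardinality than $T$, and is therefore $\gamma$-null.

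The set function $\tau:=\gamma^*/\gamma^*(T)$ is a probability measure on the relatively Borel subsets of $T$. For a gamble $f$ on $\R$, let
\[
\up(f):=\inf\{\tau(\phi)\colon\phi\text{ is bounded and Borel on $T$, and }\phi\geq f\text{ on }T\}.
\]
This functional is sublinear and monotone, and it preserves constants. Suppose that $f_n\uparrow f$. Choose Borel $\phi_n$ with $f_n\leq\phi_n\leq\sup f$ on $T$ and $\tau(\phi_n)\leq\up(f_n)+1/n$. Fatou's lemma gives $\up(f)\leq\tau(\liminf_n\phi_n)\leq\lim_n\up(f_n)$. So, with $\lp(f):=-\up(-f)$, the sets
\[
\D_1=\D_2:=\G_{>0}(\R)\cup\{f\colon\lp(f)>0\}
\]
are coherent and continuous, with unconditional lower prevision $\lp$.

Suppose that $\D$ is a continuous independent product of these sets. For each $y\in T$, outer regularity of $\gamma$ gives an open set $U_y\supseteq\{x\in T\colon x\preceq y\}$ with $\up(\ind{U_y})<1/4$. Enumerate the open intervals with rational endpoints as $V_1,V_2,\dots$, and let
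\[
C_n:=\{y\in T\colon V_n\subseteq U_y\},\qquad W_m:=\bigcup_{n\leq m}V_n\times C_n,\qquad W:=\bigcup_mW_m.
\]
All these sets are events, and $W$ contains every $(x,y)\in T^2$ with $x\preceq y$.

Let $B$ range over the atoms of the field generated by $C_1,\dots,C_m$. For $y\in B$, the section $\{x\colon(x,y)\in W_m\}$ is a set $V_B$ that depends only on $B$. It is empty or included in $U_y$, so $1/4-\ind{V_B}\in\D_1$. Independence gives
\[
\tfrac14-\ind{W_m}=\sum_B\ind{B}(x_2)\big(\tfrac14-\ind{V_B}(x_1)\big)\in\D.
\]
By continuity, $\up_\D(\ind{W})\leq1/4$. By symmetry, the same holds for the mirror image $W'$ of $W$. The events $(\R\setminus T)\times\R$ and $\R\times(\R\setminus T)$ have upper probability zero, and together with $W$ and $W'$ they cover $\R^2$. Subadditivity gives $1\leq1/2$, a contradiction.

Finally, let $\lp_i:=\lp_{\D_i}$ on $\C(\X_i)$, so that $\E(\lp_i)=\D_i$. If $\lp'$ were a continuous independent product of $\lp_1$ and $\lp_2$, then Lemma~\ref{le:witness}, used as in the proof of Theorem~\ref{th:cont}(ii), would make $\E(\lp')$ one of $\D_1$ and $\D_2$.
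\end{proof}

\begin{thebibliography}{14}

\bibitem[De~Bock(2017)]{DB17}
J.~De~Bock. Independent natural extension for infinite spaces: Williams-coherence to the rescue. In \emph{Proceedings of ISIPTA '17}, PMLR 62:121--132, 2017. arXiv:1701.07295.

\bibitem[De~Bock(2019)]{DB19}
J.~De~Bock. Independent natural extension for infinite spaces. \emph{International Journal of Approximate Reasoning}, 104:84--107, 2019. arXiv:1805.01139.

\bibitem[de~Cooman and Miranda(2012)]{CM12}
G.~de~Cooman and E.~Miranda. Irrelevant and independent natural extension for sets of desirable gambles. \emph{Journal of Artificial Intelligence Research}, 45:601--640, 2012.

\bibitem[de~Cooman et~al.(2011)]{CMZ11}
G.~de~Cooman, E.~Miranda, and M.~Zaffalon. Independent natural extension. \emph{Artificial Intelligence}, 175:1911--1950, 2011.

\bibitem[Delbaen(2022)]{D22}
F.~Delbaen. Convex increasing functionals on $C_b(X)$ spaces. arXiv:2209.08140, 2022.

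\bibitem[Denk et~al.(2018)]{DKN18}
R.~Denk, M.~Kupper, and M.~Nendel. Kolmogorov-type and general extension results for nonlinear expectations. \emph{Banach Journal of Mathematical Analysis}, 12:515--540, 2018.

\bibitem[Kechris(1995)]{K95}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Miranda and Zaffalon(2015)]{MZ15}
E.~Miranda and M.~Zaffalon. Independent products in infinite spaces. \emph{Journal of Mathematical Analysis and Applications}, 425:460--488, 2015.

\bibitem[Nendel(2022)]{N22}
M.~Nendel. Lower semicontinuity of monotone functionals in the mixed topology on $C_b$. arXiv:2210.09133, 2022.

\bibitem[Sierpi\'nski(1920)]{S20}
W.~Sierpi\'nski. Sur les rapports entre l'existence des int\'egrales $\int_0^1f(x,y)dx$, $\int_0^1f(x,y)dy$ et $\int_0^1dx\int_0^1f(x,y)dy$. \emph{Fundamenta Mathematicae}, 1:142--147, 1920.

\bibitem[Troffaes and de~Cooman(2014)]{TC14}
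M.~C.~M. Troffaes and G.~de~Cooman. \emph{Lower Previsions}. Wiley, 2014.

\bibitem[Vicig(2000)]{V00}
P.~Vicig. Epistemic independence for imprecise probabilities. \emph{International Journal of Approximate Reasoning}, 24:235--250, 2000.

\bibitem[Walley(1991)]{W91}
P.~Walley. \emph{Statistical Reasoning with Imprecise Probabilities}. Chapman and Hall, 1991.

\bibitem[Williams(2007)]{W07}
P.~M. Williams. Notes on conditional previsions. \emph{International Journal of Approximate Reasoning}, 44:366--383, 2007.

\end{thebibliography}
\end{document}
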